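# A short proof that the attractors of a generic interval map coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foryś-Krawiec, Hantáková, Kowalewski and Oprocha proved that the Milnor, statistical and physical attractors of a generic continuous interval map all equal its non-wandering set. They also proved that this set is a robust, Lyapunov unstable Cantor set of Hausdorff dimension zero, and that every invariant measure has a null basin. We give a short proof of all these statements from the definitions and Baire's theorem. Coincidence and robustness both follow from flattening the map on a single small interval.

## 1. The theorem and its background

Let $I=[0,1]$, let $\lambda$ be Lebesgue measure, and let $\mathcal C$ be the complete metric space of continuous maps $I\to I$ with the uniform distance. Open sets and interiors in $I$ are relative to $I$.

For $f\in\mathcal C$, write $\operatorname{Per}(f)$ for the set of periodic points and $\omega(x)$ for the set of limit points of the orbit of $x$. The *non-wandering set* $\Omega(f)$ consists of the points whose every neighbourhood $V$ satisfies $f^k(V)\cap V\ne\emptyset$ for some $k\ge1$. It is closed and contains every $\omega(x)$. Put
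$$\nu_m^x=\frac1m\sum_{j=0}^{m-1}\delta_{f^j(x)}.$$
We use the definitions of [6].

- The *Milnor attractor* $\Lambda(f)$ is the smallest closed set containing $\omega(x)$ for almost every $x$.
- The *statistical attractor* $A_{\rm stat}(f)$ is the smallest closed set each of whose open neighbourhoods $V$ satisfies $\nu_m^x(V)\to1$ for almost every $x$.
- The *physical attractor* $A_{\rm phys}(f)$ is the complement of the union of all inessential open sets. Here $W$ is *inessential* if the functions $x\mapsto\nu_m^x(W)$ tend to $0$ in measure.
- The *basin* of a probability measure $\mu$ is $B_\mu=\{x:\nu_m^x\to\mu\text{ weakly}\}$.
- A nonempty closed set $A=f(A)$ is *Lyapunov stable* if for each open $U\supset A$ there is an open $V\supset A$ such that all orbits starting in $V$ stay in $U$.

**Theorem.** *There is a residual set $\mathcal R\subset\mathcal C$ such that every $f\in\mathcal R$ has the following properties.*

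1. $A_{\rm phys}(f)=A_{\rm stat}(f)=\Lambda(f)=\overline{\operatorname{Per}(f)}=\Omega(f)$.
2. *Each of these five sets is robust: as a function of the map, it is continuous at $f$ in the Hausdorff metric $d_H$.*
3. *$\lambda(B_\mu)=0$ for every probability measure $\mu$. In particular, $f$ has no Palis attractor.*
4. *$\Omega(f)$ is a Cantor set of Hausdorff dimension zero.*
5. *$\Omega(f)$ is not Lyapunov stable.*

This contains Theorems A and B of Foryś-Krawiec, Hantáková, Kowalewski and Oprocha [6].

### Previous proofs

The proof in [6] starts from piecewise linear maps with steep slopes and controls all fixed points of their $K$-th iterates. It applies Mizera's staircase perturbation [8], and then perturbs again so as to reproduce all these periodic orbits simultaneously. It also uses:

- the genericity of shadowing, and its consequences for recurrence;
- the Coven–Hedlund–Sharkovsky theorem $\overline{\operatorname{Per}}=\overline{\operatorname{Rec}}$;
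- a theorem of Bernardes that, generically, almost all $\omega$-limit sets are infinite;
- the solenoidal structure of these limit sets;
- the upper semicontinuity of the chain recurrent set.

A remark in [6] indicates a second route to the coincidence of the attractors. It relies on the theorem of Catsigeras and Troubetzkoy [4] (see also [3]) that, generically, the pseudo-physical measures form the closure of the ergodic measures. The generic absence of physical measures is due to Abdenur and Andersson [1]; see [3] for the interval.

### What is new

The contribution is the proof, which uses none of the results just listed and needs no simultaneous control of periodic orbits. The main observation is that the set of maps whose attractor meets a given open interval lies between an open subset of $\mathcal C$ and its closure, and that this open subset is the same for every notion of attractor. This gives (1) and (2) together (§2). The argument also works on every compact manifold and for every reference measure of full support. An independent staircase argument then gives (3)–(5) (§3).

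The tools are classical. Combining a closing lemma with persistence and Baire's theorem is the scheme of Pugh's general density theorem [9]. For its $C^0$ versions and the use of trapping regions, see [5, 7, 2]. The staircase is Mizera's [8], as presented in [6]. We replace its two parity classes by $q$ residue classes, in the spirit of the Shredding Lemma of [1].

Section 4 is not needed for the Theorem. It recovers the remaining generic properties proved in [6].

## 2. Coincidence and robustness

A *trap* of $f$ is a nondegenerate compact interval $J$ with $f^k(J)\subset\operatorname{int}J$ for some $k\ge1$. Call a rule $f\mapsto A(f)$ *admissible* if, for every $f\in\mathcal C$, the set $A(f)$ is a closed subset of $\Omega(f)$ that meets every trap of $f$.

**Lemma 1.** *The five rules in (1) are admissible.*

*Proof.* Every trap contains a periodic point, by the intermediate value theorem. So $\overline{\operatorname{Per}}$ is admissible.

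Next we check the standard inclusions $A_{\rm phys}\subset A_{\rm stat}\subset\Lambda\subset\Omega$. A point outside $A_{\rm stat}$ has an open neighbourhood $W$ disjoint from some open neighbourhood of $A_{\rm stat}$. Then $\nu_m^x(W)\to0$ almost everywhere, so $W$ is inessential. This gives the first inclusion. The second holds because almost every orbit eventually stays in any given neighbourhood of $\Lambda$. The third holds because $\Omega$ contains all $\omega$-limit sets.

It remains to show that $A_{\rm phys}$ meets every trap $J$. If it did not, finitely many inessential sets would cover $J$, and so $\nu_m^x(J)\to0$ in measure. But $\nu_m^x(J)\ge1/k$ for all $m$ and all $x\in J$, and $\lambda(J)>0$. ∎

For open $U\subset I$, let
$$\mathcal T_U=\{f\in\mathcal C: f\text{ has a trap contained in }U\}.$$
This set is open, because $f^k(J)$ is compact and $f^k$ depends continuously on $f$.

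**Lemma 2.** *If $\Omega(f)$ meets $U$, then $f\in\overline{\mathcal T_U}$.*

*Proof.* Given $\varepsilon>0$, choose an open interval $V\subset U$ that meets $\Omega(f)$ and has $\operatorname{diam}f(V)<\varepsilon$. Some $y\in V$ returns to $V$. Let $k\ge1$ be its first return time, and choose a compact interval $J\subset V$ whose interior contains both $y$ and $f^k(y)$.

Take a continuous $\varphi:I\to[0,1]$ that equals $1$ on $J$ and has support in $V$. Set
$$g(z)=f\big((1-\varphi(z))\,z+\varphi(z)\,y\big).$$
Then $g=f$ outside $V$ and $g(V)\subset f(V)$, so $\|g-f\|<\varepsilon$. Also $g(J)=\{f(y)\}$, and $f^j(y)\notin V$ for $0<j<k$. Hence
$$g^k(J)=\{f^k(y)\}\subset\operatorname{int}J,$$
so $g\in\mathcal T_U$. ∎

Fix a countable base $\mathcal U$ of the topology of $I$. The boundary of an open set is nowhere dense, so
$$\mathcal R_1=\mathcal C\setminus\bigcup_{U\in\mathcal U}\partial\mathcal T_U$$
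is residual.

**Proposition 3.** *Let $f\in\mathcal R_1$. Every open set that meets $\Omega(f)$ contains a trap of $f$. Every admissible rule $A$ is continuous at $f$ and satisfies $A(f)=\Omega(f)$.*

*Proof.* If $U\in\mathcal U$ meets $\Omega(f)$, then $f\in\overline{\mathcal T_U}\setminus\partial\mathcal T_U=\mathcal T_U$ by Lemma 2. This proves the first claim.

For every $U\in\mathcal U$, admissibility and Lemma 2 give
$$\mathcal T_U\ \subset\ \{g:A(g)\cap U\ne\emptyset\}\ \subset\ \{g:\Omega(g)\cap U\ne\emptyset\}\ \subset\ \overline{\mathcal T_U}.$$
The map $f$ lies in one of the two open sets $\mathcal T_U$ and $\mathcal C\setminus\overline{\mathcal T_U}$, and every $g$ close to $f$ lies in the same one. In the first case both $A(g)$ and $\Omega(f)$ meet $U$. In the second case neither does.

Given $\varepsilon>0$, cover $I$ by finitely many members of $\mathcal U$ of diameter less than $\varepsilon$. For all $g$ in a neighbourhood of $f$, the sets $A(g)$ and $\Omega(f)$ meet exactly the same members of this cover. Therefore $d_H(A(g),\Omega(f))\le\varepsilon$. Taking $g=f$ and letting $\varepsilon\to0$ gives $A(f)=\Omega(f)$. The same inequality then gives continuity at $f$. ∎

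Lemma 1 and Proposition 3 prove **(1)** and **(2)** for every $f\in\mathcal R_1$.

## 3. Basins, dimension and instability

For an integer $q\ge3$, put $n=q^2$ and $\eta=2^{-n}$, so that $\eta<1/(4n)$. For $0\le i<n$ define
$$c_i=\frac{i+1/2}{n},\qquad F_i=(c_i-\eta,\,c_i+\eta)\ \subset\ E_i=\Big[\frac in+\eta,\ \frac{i+1}n-\eta\Big].$$
Let $E=\bigcup_iE_i$ and $F=\bigcup_iF_i$. All these objects depend on $q$. Consider the open set
$$\mathcal S_q=\{f\in\mathcal C:\text{ for each }i\text{ there is }j\equiv i\ (\mathrm{mod}\ q)\text{ with }f(E_i)\subset F_j\}.$$

**Lemma 4.** *The set $\mathcal R_2$ of maps that lie in infinitely many $\mathcal S_q$ is residual.*

*Proof.* Let $f\in\mathcal C$. Each interval $[b/q,(b+1)/q]$, $b=0,\dots,q-1$, contains $q$ consecutive centres $c_j$. So for each $i$ we can choose $j(i)\equiv i\pmod q$ with $|c_{j(i)}-f(c_i)|\le1/q$.

Let $g$ equal $c_{j(i)}$ on $E_i$. Extend it affinely between consecutive $E_i$, and by constants on the two end gaps. Then $g\in\mathcal S_q$. Each $g(x)$ is a convex combination of values $c_{j(i)}$ with $|x-c_i|\le1/n$. Hence
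$$\|g-f\|\le\frac1q+\max_{|x-x'|\le1/n}|f(x)-f(x')|,$$
which tends to $0$ as $q\to\infty$. Thus $\bigcup_{q\ge Q}\mathcal S_q$ is open and dense for every $Q$. ∎

Set $\mathcal R=\mathcal R_1\cap\mathcal R_2$ and fix $f\in\mathcal R$. In the rest of this section, $q$ tends to infinity through values with $f\in\mathcal S_q$.

**Proof of (3).** The $q$ compact sets
$$K_a=\bigcup_{i\equiv a\ (\mathrm{mod}\ q)}E_i$$
are pairwise disjoint and satisfy $f(K_a)\subset K_a$. If $x\in B_\mu\cap K_a$, then every $\nu_m^x$ is carried by the closed set $K_a$, so $\mu(K_a)=1$. Hence $B_\mu$ meets at most one $K_a$, and
$$\lambda(B_\mu)\le\max_a\lambda(K_a)+\lambda(I\setminus E)\le\frac1q+2n\eta\longrightarrow0.\qquad∎$$

**Proof of (4).** Since $f(E)\subset F\subset E$, every periodic point in $E$ lies in $F$. So $\operatorname{Per}(f)$ is contained in the closed set
$$N_q=\overline{F\cup(I\setminus E)},$$
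and by (1) so is $\Omega(f)$. The set $N_q$ consists of $2n+1$ intervals of length at most $2\eta$. For every $s>0$ we have $(2n+1)(2\eta)^s\to0$. So $\Omega(f)$ has Hausdorff dimension zero, and in particular contains no interval.

As $\Omega(f)$ is compact and nonempty, it remains to exclude an isolated point $p$. For such a point, Proposition 3 gives a trap $J$ with $J\cap\Omega(f)\subset\{p\}$. Say $f^k(J)\subset J$. For $x\in J$, all limit points of the sequence $(f^{km}(x))_m$ lie in $J\cap\Omega(f)$, so $f^{km}(x)\to p$. Thus all of $J$ lies in the basin of $\frac1k\sum_{j=0}^{k-1}\delta_{f^j(p)}$, contradicting (3). ∎

**Proof of (5).** By (1) and (4), there are periodic points $a<b$ and a point $c\in(a,b)\setminus\Omega(f)$. For every $t\geq 0$, the set $f^t(I)$ is an interval containing $a$ and $b$, so it contains $c$.

Suppose that $\Omega(f)$ is Lyapunov stable. Then there is an open $V\supset\Omega(f)$ such that no orbit starting in $V$ hits $c$. Every orbit enters $V$, because $\omega(x)\subset\Omega(f)$. By compactness, $I=\bigcup_{j=0}^tf^{-j}(V)$ for some $t$. Hence $c\notin f^t(I)$, a contradiction. ∎

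This completes the proof of the Theorem.

## 4. Complements

### Other measures and manifolds

Section 2 uses only that $\lambda$ is a Borel probability measure of full support, and $\mathcal R_1$ does not depend on $\lambda$. So (1) and (2) hold on $\mathcal R_1$ for all such reference measures simultaneously.

Section 2 also applies to continuous self-maps of any compact topological manifold, with or without boundary. Take traps to be topological closed balls $J$ with $f^k(J)\subset\operatorname{int}J$. In Lemma 1, use Brouwer's theorem in place of the intermediate value theorem. In Lemma 2, let $V$ be a coordinate ball or half-ball, let $J$ be a slightly smaller closed one, form the convex combination in these coordinates, and put $g=f$ outside $V$. Nothing else changes, so (1) and (2) are generic in that setting too.

### The remaining generic properties in [6]

A limit set $\omega(x)$ is a *solenoid* if it is a decreasing intersection of cycles of pairwise disjoint nondegenerate compact intervals, with periods tending to infinity and maximal lengths tending to zero. In a cycle, each interval is mapped into the next. A Lyapunov stable set $A$ is *asymptotically stable* if $\omega(x)\subset A$ for all $x$ in a neighbourhood of $A$.

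Let $Z$ be the set of points of $I$ that lie in only finitely many of the sets $N_q$, $q\ge3$. Since $\sum_q\lambda(N_q)<\infty$, we have $\lambda(Z)=1$. Unlike the corresponding set in [6], $Z$ does not depend on the map.

**Proposition 5.** *For generic $f\in\mathcal C$:*

- *(a) $\lambda(f^{-1}(Z))=0$, and $\bigcup_{x\in Z}\omega(x)$ is dense in $\Omega(f)$;*
- *(b) for each $x\in Z$, the set $\{y:\omega(y)\subset\omega(x)\}$ is null;*
- *(c) for each $x\in Z$, the set $\omega(x)$ is a solenoid;*
- *(d) every asymptotically stable set is a finite union of nondegenerate intervals permuted by $f$.*

*Proof.* Define $\mathcal S_q'$ like $\mathcal S_q$, but with $j\equiv i+1\pmod q$. The proof of Lemma 4 shows that a generic map lies in infinitely many $\mathcal S'_q$. Fix such a map $f$ in $\mathcal R$. Each $x\in Z$ lies in $E$ for all large $q$.

(a) If $x\in Z$, then $f(x)\in F\subset N_q$ for infinitely many $q$. Thus $f^{-1}(Z)\subset I\setminus Z$, which is null. Since $Z$ meets every nondegenerate interval, the rule $g\mapsto\overline{\bigcup_{x\in Z}\omega_g(x)}$ is admissible, and Proposition 3 gives the density.

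(b) For large $q$ with $f\in\mathcal S_q$, the set $\omega(x)$ lies in one $K_a$. The set in question then misses every other $K_b$, and the estimate in the proof of (3) applies.

(c) For large $q$ with $f\in\mathcal S_q'$, the orbit of $x$ eventually runs around a cycle of intervals $E_i$. The period of this cycle is a multiple of $q$. Let $C_q$ be the union of its intervals. Then $\omega(x)\subset f(C_q)\subset\operatorname{int}C_q$, and $\omega(x)$ meets each interval of the cycle. So $C_q$ is a neighbourhood of $\omega(x)$ that lies within distance $1/q^2$ of $\omega(x)$. Hence a subsequence of the $C_q$ decreases to $\omega(x)$.

(d) Let $A$ be asymptotically stable. Choose a neighbourhood $P$ of $A$ that is a union of finitely many compact intervals, say $\ell$ of them, with $\omega(x)\subset A$ for all $x\in P$. For every open $U\supset A$, the compactness argument in the proof of (5) gives $t$ with
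$$A\subset f^t(P)\subset U.$$
If $A$ had more than $\ell$ components, we could take $U$ to be the complement of $\ell$ points that separate $A$ into $\ell+1$ nonempty pieces. This is impossible, since $f^t(P)$ is a union of $\ell$ intervals. So $A$ has finitely many components. Because $f(A)=A$, the map $f$ permutes them, mapping each onto a component.

A one-point component $\{p\}$ would therefore be a periodic point isolated in $A$. Proposition 3 would give a trap $J\subset P$ with $J\cap A\subset\{p\}$. As in the proof of (4), all of $J$ would lie in the basin of one measure, contradicting (3). ∎
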